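\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}
\newtheorem{assumption}{Assumption}
\newcommand{\R}{\mathbb{R}}
\newcommand{\tp}{\mathsf{T}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\bmat}[1]{\begin{bmatrix}#1\end{bmatrix}}
\newcommand{\rs}{\rho_{\rm sdp}}
\newcommand{\cK}{\mathcal K}\newcommand{\cC}{\mathcal C}
\newcommand{\cS}{\mathcal S}\newcommand{\cT}{\mathcal T}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title{Exact Analysis of First-Order Distributed Optimization Algorithms\\ over Time-Varying Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Semidefinite programs (SDPs) are a standard tool for bounding the convergence rate of distributed optimization algorithms. They rest on a relaxation that forgets the individual agents and the entries of the gossip matrices. We prove that this relaxation loses nothing. For every well-posed linear algorithm, the fixed-size SDP of Sundararajan, Van Scoy, and Lessard returns exactly the worst-case linear rate over sector-bounded gradients and time-varying graphs, even if all weights must be positive. We also give exact SDPs for undirected graphs and for graphs that are only jointly connected. The proofs convert solutions of the relaxed problem into actual networks, and the same construction shows that the spectral relaxation used in performance estimation is exact. Finally, we solve the design problem that led to the SVL algorithm. The conjecture that SVL is the fastest algorithm of its form holds for every spectral gap if and only if the condition ratio is at least $1.803\ldots$; we give the optimal parameters in all cases.
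\end{abstract}

\section{Introduction}

Consider $n$ agents that jointly solve
\begin{equation}\label{eq:problem}
\min_{y\in\R^d}\ \frac1n\sum_{i=1}^n f_i(y),
\end{equation}
where agent $i$ can evaluate $\nabla f_i$ and exchange vectors with its neighbors, and the neighbors change over time. Many algorithms converge linearly for this problem, among them EXTRA~\cite{extra}, DIGing~\cite{diging}, and NIDS~\cite{nids}. The best possible complexity for smooth strongly convex functions is known up to constant factors~\cite{kovalev}. To choose or tune a method, however, one needs to know how fast \emph{that} method is in the worst case.

Building on~\cite{lrp}, Sundararajan, Van Scoy, and Lessard~\cite{svl} bounded the rate of any linear algorithm by a small SDP that depends on the condition ratio $\kappa$ and a mixing parameter $\sigma$. They used it to rank algorithms and to design one, called SVL. Their work leaves three questions. Is the bound the true worst-case rate, as their simulations suggest? Can the graphs be allowed to disconnect? Is SVL optimal within its template, as they conjecture? A sufficient condition for the second question appears in~\cite{joint}. Without a converse, a comparison of two algorithms by such SDPs is only a comparison of two upper bounds.

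The same gap is present in finite-horizon performance estimation. Colla and Hendrickx~\cite{ch1,ch2} relax the gossip matrix to a set of spectral constraints and find the resulting bounds accurate in practice. They also prove that no convex description in terms of Gram matrices captures the consensus steps of a given number of agents.

Some related converses are known. Scaled small-gain tests are necessary against arbitrary time-varying operators~\cite{megretski,shamma}, and the Zames--Falb stability test is necessary once the dimension is left free~\cite{ks}. The adversary in~\eqref{eq:problem} is more restricted: it must give each agent one fixed function, and apply one matrix to every coordinate of every message. Lyapunov searches such as~\cite{tvl} are tight within a prescribed family of Lyapunov functions. Exact rates have been studied for particular methods, such as gradient tracking~\cite{tian}.

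Our contributions are as follows.

\medskip\noindent\textbf{Exact analysis.}
Theorem~\ref{thm:main} shows that the SDP of~\cite{svl} equals the worst-case rate, for every well-posed algorithm. A single quadratic Lyapunov function is therefore never conservative in this setting. The theorem also gives exact SDPs for undirected and for jointly connected graphs.

\medskip\noindent\textbf{Optimal design.}
Theorem~\ref{thm:design} determines the best rate in the SVL template for all $\kappa$ and $\sigma$. This settles the conjecture of~\cite{svl}, which is true for $\kappa\ge1.803\ldots$ and fails for smaller $\kappa$ on poorly mixing graphs.

\medskip\noindent\textbf{Worst-case instances.}
Theorem~\ref{thm:realize} shows that a network can reproduce the behavior allowed by the relaxation, with nonnegative weights. This is the main step in our converse, and it also proves that the relaxation of~\cite{ch1,ch2} has the correct optimal value.

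\medskip
Section~\ref{sec:prelim} fixes the model. Sections~\ref{sec:main}, \ref{sec:design}, and~\ref{sec:instances} present the three contributions in turn. The proofs are in the appendix.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}

Let $\Pi=\frac1n11^\tp$. Subscripts denote agents and superscripts denote time. A signal is a finite list of vectors in a Euclidean space. Matrices of coefficients act on such a list by forming linear combinations, and linear maps of the space act on each of its entries. We write $[a]$ for the Gram matrix of the list $a$, and set $|a|_P^2=\tr(P[a])$ and $|a|^2=\tr[a]$. For matrices, $\norm{\cdot}$ is the spectral norm and $\ip{X}{Y}=\tr X^\tp Y$. We fix $0<m<L$ and put
\[
\kappa=\frac Lm,\qquad h=\frac{L+m}2,\qquad r=\frac{\kappa-1}{\kappa+1}.
\]

\subsection{Function and Graph Assumptions}

A pair $(y,u)$ is \emph{in the sector} if
\begin{equation}\label{eq:sector}
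\ip{u-my}{Ly-u}\ge0,\qquad\text{equivalently}\qquad |u-hy|\le rh|y|.
\end{equation}

\begin{assumption}\label{as:f}
Each $f_i$ is continuously differentiable. There is a point $y_{\rm opt}$ with $\sum_i\nabla f_i(y_{\rm opt})=0$ such that $(y-y_{\rm opt},\,\nabla f_i(y)-\nabla f_i(y_{\rm opt}))$ is in the sector for all $i$ and $y$.
\end{assumption}

At time $k$ the agents use a gossip matrix $W^k=I-\mathcal L^k$, whose nonzero entries are the edges of the graph. Fix an integer $B\ge1$ and $\sigma\in[0,1)$.

\begin{assumption}\label{as:W}
All rows and columns of $W^k$ sum to one, and for all $k,j\ge0$,
\[
\norm{W^k-\Pi}\le1,\qquad \norm{W^{jB+B-1}\cdots W^{jB+1}W^{jB}-\Pi}\le\sigma .
\]
\end{assumption}

For $B=1$ these are the assumptions of~\cite{svl}. For $B\ge2$, individual graphs may be disconnected. We call the graphs \emph{undirected} if every $W^k$ is symmetric.

\subsection{Algorithm Form}

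Following~\cite{svl}, each agent stores $\nu$ vectors, transmits $q$ vectors, and evaluates one gradient per iteration:
\begin{subequations}\label{eq:alg}
\begin{gather}
\bmat{x_i^{k+1}\\y_i^k\\z_i^k}=\bmat{A&B_u&B_v\\C_y&D_{yu}&D_{yv}\\C_z&D_{zu}&D_{zv}}\bmat{x_i^k\\u_i^k\\v_i^k},\label{eq:lin}\\
u_i^k=\nabla f_i(y_i^k),\qquad v_i^k=\sum_j\mathcal L^k_{ij}z_j^k,\qquad \sum_iFx_i^0=0 .
\end{gather}
\end{subequations}
The invariant in~\cite{svl} may also involve $u$, but none of the algorithms listed there uses this. The algorithm is \emph{explicit} if the entries of $(y,z)$ can be ordered so that the feedthrough matrix is strictly lower triangular.

The SDP approach studies a relaxation of~\eqref{eq:alg} that has no agents. Let $H=H_c\oplus H_d$ be an orthogonal sum of Euclidean spaces, and let the subscripts $c$ and $d$ denote components. A \emph{reduced run} consists of signals in $H$ that satisfy~\eqref{eq:lin}, and linear maps $\Omega^k$ on $H_d$, such that
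\[
Fx^0_c=0,\qquad v^k=z^k_d-\Omega^kz^k_d,\qquad \norm{\Omega^k}\le1,\qquad \norm{\Omega^{jB+B-1}\cdots\Omega^{jB}}\le\sigma .
\]
In the undirected case the $\Omega^k$ are also symmetric. The run is \emph{admissible} if every $(y^k,u^k)$ is in the sector.

\begin{assumption}\label{as:alg}
The algorithm has the following properties.
\begin{enumerate}
\item For all objectives satisfying Assumption~\ref{as:f}, there is a fixed point with $y_i^\star=y_{\rm opt}$, equal $z_i^\star$, $v^\star=0$, and $\sum_iFx_i^\star=0$. We select one, taking $x^\star=0$ when $y_{\rm opt}$ and all $\nabla f_i(y_{\rm opt})$ vanish.
\item The invariant is preserved: $FB_u=0$ and $A\ker F\subseteq\ker F$.
\item Gradients are used: $C_yA^jB_u\ne0$ for some $j\ge0$.
\item The iteration is well posed: in an admissible reduced run, $x^k=0$ implies $u^k=0$ and $v^k=0$.
\end{enumerate}
\end{assumption}

The last property holds for all explicit algorithms, and for the proximal step $y=x-\lambda u$ with $\lambda>0$. EXTRA, NIDS, DIGing, and SVL satisfy all four.

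The errors $x^k-x^\star$, $u^k-u^\star$, etc.\ of any trajectory of~\eqref{eq:alg} form an admissible reduced run. Take $H=(\R^d)^n$, let $H_c$ be the consensus subspace, and let $\Omega^k$ be the restriction of $W^k\otimes I_d$ to $H_d$. In these coordinates $u^k=\nabla f(y^k)$, where
\begin{equation}\label{eq:agg}
f(y)=\sum_i\bigl(f_i(y_{\rm opt}+y_i)-\ip{\nabla f_i(y_{\rm opt})}{y_i}\bigr).
\end{equation}

\subsection{Worst-Case Rate}

Define
\[
e(k)=\sup\frac{|x^k-x^\star|}{|x^0-x^\star|},\qquad \rho_\star=\limsup_{k\to\infty}e(k)^{1/k}.
\]
The supremum is over all $n$ and $d$, all functions and graphs satisfying Assumptions~\ref{as:f} and~\ref{as:W}, and all solutions of~\eqref{eq:alg} up to time $k$ with $x^0\neq x^\star$.

\section{Main Result}\label{sec:main}

To state the SDP, consider~\eqref{eq:lin} for $t=0,\dots,B-1$ with $d=1$, and regard $x^0$, $u^t$, and $v^t$ as free variables. Put $s^0=z^0$ and $s^1=z^0-v^0$, and introduce further free variables $s^2,\dots,s^B\in\R^q$. These track the first message through the later gossip matrices; auxiliary signals of this kind are also used in~\cite{joint}. Let
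\[
\xi^t=(z^t,s^t),\qquad\omega^t=(z^t-v^t,s^{t+1}),\qquad
\Sigma=2\sum_{t=0}^{B-1}\lambda_t(u^t-my^t)(Ly^t-u^t).
\]
We seek $P,Q\succ0$, $R,R_t\succeq0$, and $\lambda_t\ge0$ such that
\begin{subequations}\label{eq:sdp}
\begin{align}
|x^B|_P^2-\rho^{2B}|x^0|_P^2+\Sigma&\le0,\label{eq:sdpc}\\
|x^B|_Q^2-\rho^{2B}|x^0|_Q^2+\Sigma+\sigma^2|s^0|_R^2-|s^B|_R^2+\sum_{t=0}^{B-1}\bigl(|\xi^t|_{R_t}^2-|\omega^t|_{R_t}^2\bigr)&\le0.\label{eq:sdpd}
\end{align}
\end{subequations}
The first inequality must hold whenever $Fx^0=0$ and all $v^t=0$, and the second for all values of the free variables. These are two linear matrix inequalities of size $O(\nu+Bq)$. Let $\rs$ be the infimum of the $\rho>0$ for which they are feasible. When $B=1$, the term $R_0$ can be absorbed into $R$, and the proof below shows that one may take $\lambda_0=1$. Then~\eqref{eq:sdp} is the SDP of~\cite{svl}.

\begin{thm}[Exactness]\label{thm:main}
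Under Assumptions~\ref{as:f}--\ref{as:alg},
\[
\rho_\star=\rs ,
\]
and $e(k)\ge\rs^{\,k}$ whenever $B$ divides $k$. Moreover:
\begin{enumerate}
\item The rate $\rho_\star$ is unchanged if all weights must be positive, when $B=1$. For any $B$, it is unchanged if all weights must be nonnegative, provided the algorithm is explicit and $\sigma>0$.
\item If $B=1$ and $\rs\notin\{0,1\}$, there is an instance with $n<8(\nu+q+1)^2$ and $d<3(\nu+q+1)$ on which
\[
|x_i^k-x_i^\star|=\rs^{\,k}\quad\text{for all $i$ and all $k\ge0$.}
\]
With more agents, such an instance exists with positive weights.
\item If $B=1$, these statements hold for undirected graphs once the term $(z^0)^\tp Sv^0$, with a skew-symmetric variable $S$, is added to the left side of~\eqref{eq:sdpd}.
\end{enumerate}
\end{thm}

Thus for $B=1$, a value $\rs>1$ proves that the algorithm diverges on an actual network with positive weights. For algorithms that transmit one vector we have $S=0$, so symmetry of the graph does not improve their worst-case rate.

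The proof identifies an extremal run that repeats itself up to scaling and rotation.

\begin{prop}\label{prop:spiral}
If $\rs>0$, there are an admissible reduced run with $x^0\ne0$ and an orthogonal map $U$ preserving $H_c$ and $H_d$ such that every signal $a$ of the run satisfies $a^{k+B}=\rs^BUa^k$.
\end{prop}

Theorem~\ref{thm:realize} below then turns this run into a network. Theorem~\ref{thm:main} and Proposition~\ref{prop:spiral} are proved in Appendix~\ref{app:main}.

\section{Algorithm Design}\label{sec:design}

Let $B=1$. The template of~\cite{svl} has two states, one message, and four parameters, with $\alpha,\beta\ne0$:
\begin{equation}\label{eq:template}
\begin{aligned}
v_i^k&=\textstyle\sum_j\mathcal L^k_{ij}x_j^k,& x_i^{k+1}&=x_i^k+\beta w_i^k-\alpha\nabla f_i(y_i^k)-\gamma v_i^k,\\
y_i^k&=x_i^k-\delta v_i^k,& w_i^{k+1}&=w_i^k-v_i^k,\qquad \textstyle\sum_iw_i^0=0 .
\end{aligned}
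\end{equation}
For a target rate $\rho$, SVL takes $\alpha=(1-\rho)/m$, $\gamma=1+\beta$, and $\delta=1$, and chooses $\beta$ to maximize the value of $\sigma$ given by an explicit solution of the SDP. It is conjectured in~\cite{svl} that no parameters in~\eqref{eq:template} have a smaller SDP bound. By Theorem~\ref{thm:main}, this is a question about true rates.

\subsection{The Optimal Parameters}

No parameters give a rate below $r$, as the case $n=1$ shows. For $\rho\in[r,1)$ and $s\in[0,1]$, define
\begin{gather*}
\bar c=\frac{\rho-r}{1-r},\qquad c_*=\rho^2+\frac{\rho(1-\rho^2)r}{\sqrt{1-r^2}},\qquad \ell(s)=r+\bar c\,(s-r),\\
\Phi(s)=\frac1\rho\Bigl(\sqrt{(1-\rho^2)(1-s^2)}+\sqrt{\ell(s)^2/\rho^2-s^2}\Bigr).
\end{gather*}
The function $\Phi$ is strictly concave.

\begin{thm}[Optimal design]\label{thm:design}
Let $\rho\in[r,1)$.
\begin{enumerate}
\item Some algorithm of the form~\eqref{eq:template} has $\rho_\star\le\rho$ if and only if
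\begin{equation}\label{eq:opt}
\sigma^2\Bigl(1+\max_{0\le s\le r}\Phi(s)^2\Bigr)\le1 .
\end{equation}
In that case, let $s$ be the maximizer, let $c=\min\{\bar c,c_*\}$, and let $\theta=\sqrt{(1-\rho^2)(1-s^2)}/(\rho\,\Phi(s))$. The rate $\rho$ is achieved with
\begin{equation}\label{eq:params}
\alpha=\frac{1-c}{h},\qquad\beta=1-\rho^2+(\rho^2-c)\theta,\qquad\gamma=1+\beta,\qquad\delta=1 .
\end{equation}
\item If $\alpha=(1-\rho)/m$ is imposed, the same holds with the maximum taken over $0\le s\le1$ and with $c=\bar c$. The resulting algorithm is SVL.
\end{enumerate}
\end{thm}

The two cases agree when $\bar c\le c_*$. Otherwise the optimal stepsize is larger than that of SVL, and~\eqref{eq:opt} becomes
\[
\sqrt{1-\sigma^2}\ \ge\ \sigma\,\rho^{-2}\sqrt{1-\rho^2}\,\bigl(r+\rho\sqrt{1-r^2}\bigr).
\]

\subsection{The SVL Conjecture}

Let $\kappa_0=1.803\ldots$ be the square of the positive root of $t^3+2t^2-3t-2$.

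\begin{cor}\label{cor:svl}
If $\kappa\ge\kappa_0$, then SVL has the smallest worst-case rate in the template~\eqref{eq:template} for every $\sigma$. If $\kappa<\kappa_0$, it is strictly suboptimal for all $\sigma$ close to $1$. For each fixed $\sigma>0$, it is strictly suboptimal for all $\kappa$ close to $1$.
\end{cor}

For example, when $\kappa=5/4$, SVL achieves the rate $4/5$ up to $\sigma\approx0.756$, and the parameters~\eqref{eq:params} achieve it up to $\sigma\approx0.762$. Both results are proved in Appendix~\ref{app:design}.

\begin{rem}[Poorly mixing graphs]
Let $\rho_{\rm opt}$ be the best rate in the template. Substituting $\ell(s)-\rho s=\frac12(\kappa-1)(1-\rho)(1-s)$ into~\eqref{eq:opt} gives
\[
\lim_{\sigma\to1}\frac{1-\sigma}{1-\rho_{\rm opt}}=\max_{0\le s\le r}\Bigl(\sqrt{1-s^2}+\sqrt{\tfrac12(\kappa-1)s(1-s)}\Bigr)^2 .
\]
The right side is asymptotic to $\kappa/8$ for large $\kappa$. In this regime no tuning of~\eqref{eq:template} avoids an iteration count of order $\kappa/(1-\sigma)$.
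\end{rem}

\section{Worst-Case Instances}\label{sec:instances}

\subsection{Realizing a Reduced Run}

In a reduced run, $f$ may couple different agents and $\Omega^k$ may mix different coordinates. A network can do neither. We overcome this by giving each agent its own rotated copy of the whole run.

\begin{thm}[Realization]\label{thm:realize}
Consider a reduced run with $u^k=\nabla f(y^k)$ for some $f\in C^1(H)$, and let $N_0=\max\{1,\dim H_d\}$. Enlarge $H_d$ to have dimension $N$, the least power of two with $N\ge N_0$. On the added subspace, extend $\Omega^k$ by zero and add $\frac h2|\cdot|^2$ to $f$.
\begin{enumerate}
\item[(a)] There are $n<8N_0^2$ orthogonal maps $J_i=I\oplus G_i$ of $H$ with $\sum_iG_i=0$, and matrices $W^k$ satisfying Assumption~\ref{as:W}, such that the signals $x_i^k=J_ix^k$, $u_i^k=J_iu^k$, etc.\ solve~\eqref{eq:alg} for $f_i=f\circ J_i^\tp$. The matrix $W^k$ depends only on $\Omega^k$ and is symmetric if $\Omega^k$ is.
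\item[(b)] If $B=1$, the same holds with positive matrices $W^k$ for some finite $n$.
\item[(c)] Suppose the algorithm is explicit, $\sigma>0$, and $(y,\nabla f(y))$ is in the sector for all $y$. For any $K$ and $\varepsilon>0$, there is an instance with nonnegative weights and $x^\star=0$ on which $(\frac1n\sum_i|x_i^k|^2)^{1/2}$ is within $\varepsilon$ of $|x^k|$ for all $k\le K$.
\end{enumerate}
\end{thm}

The proof is in Appendix~\ref{app:realize}. Parts (a) and (b) do not use time invariance of the algorithm, so they also apply to performance estimation.

\begin{cor}\label{cor:pep}
Consider a finite computation with $L$-smooth, $m$-strongly convex local functions. It may use gradient evaluations, linear combinations with the same coefficients on all agents, and multiplications by symmetric gossip matrices, which may be repeated, with nonprincipal eigenvalues in $[\lambda^-,\lambda^+]\subset(-1,1)$. Let the performance measure and initial conditions depend only on agent averages of inner products and of local function values. Put $\lambda^0=\frac12(\lambda^-+\lambda^+)$.

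As in~\cite{ch1,ch2}, relax each gossip matrix, with list of inputs $z$ and list of outputs $\omega$, to the constraints
\[
\omega_c=z_c,\qquad[\omega_d-\lambda^0z_d]\preceq(\lambda^+-\lambda^0)^2[z_d],\qquad\bigl(\ip{z_{d,a}}{\omega_{d,b}}\bigr)_{a,b}\text{ symmetric}.
\]
Then the supremum of the performance measure over all $n$ and $d$ is unchanged. If $\lambda^0\ge0$, nonnegative matrices give the same supremum.
\end{cor}

This is consistent with the nonconvexity result of~\cite{ch2}, because our realization changes the number of agents.

\subsection{Small Networks}

\begin{rem}\label{rem:small}
The freedom to choose $n$ is essential in Theorem~\ref{thm:main}. Append to a convergent algorithm a state $\zeta$ with $\sum_i\zeta_i^0=0$ and $\zeta_i^{k+1}=A_0\zeta_i^k+A_1\sum_j\mathcal L^k_{ij}\zeta_j^k$. For $n=2$, $B=1$, and $\sigma>0$, its worst-case rate is the joint spectral radius of the two matrices $A_0+(1\pm\sigma)A_1$, which can be any pair. Whether that radius is at most one is undecidable~\cite{bt}. So no general procedure decides whether the two-agent rate is at most one, whereas the worst case over all $n$ is given by a small SDP.
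\end{rem}

\section{Conclusion}

For sector-bounded gradients and time-varying graphs, the SDP analysis of linear distributed algorithms is exact, and we have used it to find the best algorithm in the SVL template. The worst case is taken over all $n$ and $d$ and all initial states obeying the invariant, and the graphs we construct are dense. For $B\ge2$ our theorem covers consecutive windows of directed graphs. It gives only an upper bound if every sliding window must mix, or if the graphs must be undirected. Whether an exact SDP of finite size exists in those two cases remains open.

\appendix
\section{Appendix}

We use Krein's extension theorem~\cite{krein}: a symmetric linear map from a subspace of a Euclidean space into that space extends to a symmetric map on the whole space with the same norm.

\subsection{Proof of Theorem~\ref{thm:realize} and Corollary~\ref{cor:pep}}\label{app:realize}

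Identify $H_d$ with $\R^N$. Suppose that the orthogonal matrices $G_i$ sum to zero, that $W^k$ has unit row and column sums, and that
\begin{equation}\label{eq:intertwine}
\sum_jW^k_{ij}G_j=G_i\Omega^k\quad\text{for all }i.
\end{equation}
Then the signals $J_ix^k,J_iu^k,\dots$ satisfy~\eqref{eq:lin}, and
\[
\nabla f_i(J_iy^k)=J_iu^k,\qquad\sum_j\mathcal L^k_{ij}J_jz^k=G_i(z_d^k-\Omega^kz_d^k)=J_iv^k,\qquad\sum_iFJ_ix^0=nFx_c^0=0 .
\]
For (a) and (b) it therefore suffices to achieve~\eqref{eq:intertwine} with the required norm bounds. In both cases the $G_i$ will satisfy
\begin{equation}\label{eq:frame}
\sum_jG_j=0,\qquad\frac Nn\sum_j\ip{X}{G_j}G_j=X\quad\text{for all }X\in\R^{N\times N}.
\end{equation}
Define the $n\times n$ matrix $E(\Omega)$ by $E(\Omega)_{ij}=\frac Nn\ip{G_i\Omega}{G_j}$. By~\eqref{eq:frame},
\[
\sum_jE(\Omega)_{ij}G_j=G_i\Omega,\qquad E(\Omega)E(\Omega')=E(\Omega\Omega'),\qquad E(\Omega)^\tp=E(\Omega^\tp),\qquad E(\Omega)1=0 .
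\]
The second and third identities imply $\norm{E(\Omega)}\le\norm\Omega$.

\paragraph{Part (a).}
The Kronecker products of $\log_2N$ factors chosen from
\[
\bmat{1&0\\0&1},\quad\bmat{1&0\\0&-1},\quad\bmat{0&1\\1&0},\quad\bmat{0&1\\-1&0}
\]
are orthogonal matrices, and they form an orthogonal basis of $\R^{N\times N}$. Let the $G_i$ be these matrices and their negatives. Then $n=2N^2<8N_0^2$ and~\eqref{eq:frame} holds. Take $W^k=\Pi+E(\Omega^k)$. A product of such matrices equals $\Pi$ plus $E$ of the product of the $\Omega^k$, so Assumption~\ref{as:W} holds.

\paragraph{Part (b).}
If $\sigma=0$, take $W^k=\Pi$. Otherwise $\Omega^k/\sigma$ is a convex combination of orthogonal matrices, which can be taken symmetric if $\Omega^k$ is. Our requirements are convex in $(W^k,\Omega^k)$, so it suffices to treat $\Omega^k=\sigma O$ with $O$ orthogonal, using matrices $G_i$ that do not depend on $O$.

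Let $dG$ be the Haar probability measure on $O(N)$. Let $\varphi(t)=C(N+t)^b$, where $b\ge1$ is an integer and $C$ is chosen so that $\int\varphi(\tr G)\,dG=1$. The matrix $\int\varphi(\tr G)G\,dG$ commutes with $O(N)$, so it equals $\tau I$ for some $\tau\le1$. The trace is maximal only at $I$, so $\tau\to1$ as $b\to\infty$. Fix $b$ with $\sigma(1-\tau)N^2<1-\sigma$.

We use the theorem of Seymour and Zaslavsky~\cite{sz}: on a path-connected space with a probability measure of full support, the integral of a continuous integrable vector-valued function equals its average over some finite set. Apply it to $SO(N)$, and adjoin the translates of the resulting points by a reflection. This gives $G_1,\dots,G_n\in O(N)$ on which every polynomial of degree at most $b+1$ has the same average as under $dG$. In particular~\eqref{eq:frame} holds, by Schur orthogonality.

Put $P_{ij}=\frac1n\varphi(\ip{G_iO}{G_j})$. This matrix is nonnegative and doubly stochastic. Invariance of Haar measure gives
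\[
\sum_jP_{ij}G_j=\tau G_iO,\qquad\sum_iP_{ij}G_i=\tau G_jO^\tp .
\]
Let $\mathcal V\subseteq1^\perp$ be the space of vectors $(\ip{X}{G_i})_{i=1}^n$. Both $P$ and $P^\tp$ preserve $\mathcal V$. We have $P=\tau E(O)$ on $\mathcal V$, and $E(O)=0$ on $\mathcal V^\perp$. Define
\[
W^k=(1-\sigma)\Pi+\sigma P+\sigma(1-\tau)E(O).
\]
This matrix has unit row and column sums and satisfies~\eqref{eq:intertwine}. It acts as $\sigma E(O)$ on $\mathcal V$ and as $\sigma P$ on the invariant subspace $\mathcal V^\perp\cap1^\perp$. Hence $\norm{W^k-\Pi}\le\sigma$. Its entries are at least $\frac1n(1-\sigma-\sigma(1-\tau)N^2)>0$. If $O$ is symmetric, so are $P$, $E(O)$, and $W^k$.

\paragraph{Part (c).}
We may assume that $B$ divides $K$, and use $W^k=\Pi$ for $k\ge K$. The iterates of an explicit algorithm depend continuously on the $\Omega^k$. After scaling them by a factor close to one, we may assume that $\norm{\Omega^k}<1$ and that the window products have norm less than $\sigma$.

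Let $G$ and $G'$ be independent $M\times N$ matrices with independent $\mathcal N(0,1/M)$ entries. On $L^2$ of the law of $G$, consider the Mehler operators
\[
(\Gamma(\Omega)\psi)(G)=\mathbb E_{G'}\,\psi\bigl(G\Omega+G'(I-\Omega^\tp\Omega)^{1/2}\bigr).
\]
We use their standard properties~\cite[Chapter~4]{janson}. They preserve positivity, constants, and expectations, and $\Gamma(\Omega)\Gamma(\Omega')=\Gamma(\Omega\Omega')$. The norm of $\Gamma(\Omega)$ on functions of mean zero is $\norm\Omega$. It is compact if $\norm\Omega<1$, and it maps the function $G$ to $G\Omega$.

Choose partitions of the Gaussian space into $n$ cells of equal measure whose conditional expectations $\mathbb E_n$ converge strongly to the identity. The agents are the cells, and $W^k=\mathbb E_n\Gamma(\Omega^k)\mathbb E_n$. These matrices are nonnegative and doubly stochastic. By compactness they converge to $\Gamma(\Omega^k)$ in operator norm, so Assumption~\ref{as:W} holds for large $n$.

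Let $G_i$ be the average of $G$ over cell $i$, let $\hat G_i$ be a nearest matrix with orthonormal columns, and let $J_i=I\oplus\hat G_i$. Set
\[
f_i(y)=f(J_i^\tp y)+\tfrac h2\bigl(|y|^2-|J_i^\tp y|^2\bigr),\qquad x_i^0=(x_c^0,\,G_ix_d^0).
\]
Assumption~\ref{as:f} holds with $y_{\rm opt}=0$ and $\nabla f_i(0)=0$. The invariant holds because $\sum_iG_i=0$.

Now let $n\to\infty$ and then $M\to\infty$. Since $G^\tp G\to I$ in $L^2$, both $G_i-\hat G_i$ and $\sum_jW^k_{ij}G_j-G_i\Omega^k$ tend to zero in mean square over the agents, in Frobenius norm. Call a network signal \emph{accurate} if it differs from $J_i$ times the corresponding reduced signal by an error tending to zero in mean square. The initial state is accurate. Linear combinations and gossip steps preserve accuracy. So do gradient evaluations, because $\nabla f$ is continuous and has linear growth. The first $K$ iterations consist of finitely many such operations, which proves (c). \qed

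\paragraph{Proof of Corollary~\ref{cor:pep}.}
Take a feasible point of the relaxation with $n_0$ agents. Give $H=(\R^d)^{n_0}$ the agent-averaged inner product, and let $f(y)=\frac1{n_0}\sum_if_i(y_i)$. This function is $L$-smooth and $m$-strongly convex. By Krein's theorem, each relaxed matrix acts on $H_d$ as $\lambda^0I+(1-\lambda^0)\Omega$, with $\Omega$ symmetric and $\norm\Omega\le(\lambda^+-\lambda^0)/(1-\lambda^0)<1$. Let $W$ be the matrix that part (b) assigns to $\Omega$, and use the gossip matrix $\lambda^0I+(1-\lambda^0)W$. It has the required spectrum and is nonnegative if $\lambda^0\ge0$.

The maps $J_i$ preserve inner products, and $(f\circ J_i^\tp)(J_iy)=f(y)$. The network average of $J_iy$ is $y_c=J_iy_c$. The minimizer $y^\star\in H_c$ remains a minimizer, since $\frac1n\sum_iJ_i\nabla f(y^\star)=(\nabla f(y^\star))_c=0$. Hence the new network has the same performance and satisfies the same initial conditions. \qed

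\subsection{Proof of Theorem~\ref{thm:main} and Proposition~\ref{prop:spiral}}\label{app:main}

The first lemma is a Perron--Frobenius theorem for convex processes, in the spirit of~\cite{afo}.

\begin{lem}\label{lem:perron}
Let $\cK$ and $\cC$ be nonzero closed convex pointed cones in finite-dimensional spaces. Let $\cS,\cT$ be linear maps with $\cS\cK=\cC$, $\cT\cK\subseteq\cC$, and $\cS Z\ne0$ for all $Z\in\cK\setminus\{0\}$. Let $\lambda_*$ be the infimum of the $\lambda\ge0$ for which some linear functional $V$, positive on $\cC\setminus\{0\}$, satisfies $V(\cT Z)\le\lambda V(\cS Z)$ on $\cK$. If $\lambda_*>0$, then $\cT Z=\lambda_*\cS Z$ for some $Z\in\cK\setminus\{0\}$.
\end{lem}

\begin{proof}
Fix a compact convex base of $\cK$. We first claim that $Y:=\cT Z_0-\lambda_*\cS Z_0\in\cC$ for some $Z_0$ in the base. Otherwise, strict separation gives a functional $V\ge0$ on $\cC$ with $V(\cT Z-\lambda_*\cS Z)<0$ on the base. This inequality survives if we perturb $V$ to be strictly positive and slightly decrease $\lambda_*$, a contradiction.

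Choose $Z_1,Z_2,\ldots\in\cK$ with $\cS Z_1=Y$ and $\cS Z_{k+1}=\cT Z_k$. For any strictly positive $V$, compactness gives $\norm Z\le CV(\cS Z)$ on $\cK$. Hence for $\lambda>\lambda_*$ the series $Z(\lambda)=\sum_{k\ge0}\lambda^{-k}Z_k$ converges in $\cK$. By telescoping,
\[
\cT Z(\lambda)-\lambda\cS Z(\lambda)=-(\lambda-\lambda_*)\cS Z_0 .
\]
The norm of $Z(\lambda)$ is bounded below because $\cK$ is pointed. Any limit point of $Z(\lambda)/\norm{Z(\lambda)}$ as $\lambda\downarrow\lambda_*$ has the required property.
\end{proof}

\begin{lem}\label{lem:interp}
Let $(y^k,u^k)$ be pairs in the sector. Suppose that the $y^k$ are distinct and nonzero, and either finitely many or of norms $\rho^k|y^0|$ with $\rho\ne1$. Then there is a $C^1$ function $f$ with $\nabla f(y^k)=u^k$ such that $(y,\nabla f(y))$ is in the sector for all $y$.
\end{lem}

\begin{proof}
Choose $\varepsilon\in(0,\frac12]$ so that the balls of radius $\varepsilon|y^k|$ around the $y^k$ are disjoint. Put $g^k=u^k-hy^k$ and
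\[
f(y)=\tfrac h2|y|^2+\sum_k\ip{g^k}{y-y^k}\,(1-t_k)_+^2,\qquad t_k=\frac{|y-y^k|}{\varepsilon|y^k|}.
\]
In the $k$th ball, $\nabla f(y)-hy$ is the image of $g^k$ under a symmetric matrix whose eigenvalues are among $(1-t_k)^2$ and $(1-t_k)(1-3t_k)$. Both are at most $1-t_k/2$ in absolute value, while $|y|\ge(1-t_k/2)|y^k|$. Thus $|\nabla f(y)-hy|\le rh|y|$, and $\nabla f(y^k)=u^k$. The balls can accumulate only at the origin. There $f(y)=O(|y|^2)$ and $\nabla f(y)=O(|y|)$, so $f$ is $C^1$.
\end{proof}

\paragraph{Step 1: the cone of runs.}
Let $\cK_0$ be the cone of pairs $Z=(Z_c,Z_d)$ of positive semidefinite matrices, read as Gram matrices of the free variables in~\eqref{eq:sdpc} and~\eqref{eq:sdpd}, respectively. In $Z_c$, the state $x^0$ is expressed in a basis of $\ker F$. Every $Z\in\cK_0$ is represented by vectors in some $H_c\oplus H_d$. Let $\cK\subseteq\cK_0$ be defined by the following constraints, all linear matrix inequalities in $Z$:
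\begin{equation}\label{eq:cone}
\ip{u^t-my^t}{Ly^t-u^t}\ge0,\qquad[\omega_d^t]\preceq[\xi_d^t]\quad(0\le t<B),\qquad[s_d^B]\preceq\sigma^2[s_d^0].
\end{equation}
In the undirected case, where $B=1$, we also require the matrix $(\ip{z^0_{d,a}}{v^0_b})_{a,b}$ to be symmetric.

An admissible reduced run of length $B$ gives an element of $\cK$, by setting $s_d^{t+1}=\Omega^ts_d^t$. Conversely, let $Z\in\cK$. By~\eqref{eq:cone}, the assignment $\xi_d^t\mapsto\omega_d^t$ defines a contraction on the span of $\xi_d^t$. Let $\Omega^t$ be its extension by zero. The product $\Omega^{B-1}\cdots\Omega^0$ vanishes on the orthogonal complement of the span of $s_d^0$, and it maps $s_d^0$ to $s_d^B$. Its norm is therefore at most $\sigma$, and we have an admissible reduced run. In the undirected case, extend by Krein's theorem instead.

Define
\[
\cS Z=([x_c^0],[x_d^0]),\qquad\cT Z=([x_c^B],[x_d^B]).
\]
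Let $\cC$ be the cone of pairs of positive semidefinite matrices, the first with range in $\ker F$. Preservation of the invariant gives $\cT\cK\subseteq\cC$. Well-posedness shows that $\cS Z=0$ implies $Z=0$ on $\cK$. It also shows that the square linear system for $(u^t,v^t)$ obtained from $u^t=hy^t$ and $\Omega^t=0$ is nonsingular. Hence every state has a continuation, and $\cS\cK=\cC$. Lemma~\ref{lem:perron} applies. Its functionals $V$ are the Lyapunov functions $|x_c|_P^2+|x_d|_Q^2$ with $P,Q\succ0$.

\paragraph{Step 2: $\lambda_*=\rs^{2B}$, and $\rho_\star\le\rs$.}
Suppose~\eqref{eq:sdp} is feasible. Apply its two inequalities to $Z_c$ and $Z_d$, add them, and use~\eqref{eq:cone}. This gives $V(\cT Z)\le\rho^{2B}V(\cS Z)$ on $\cK$, so $\lambda_*\le\rho^{2B}$. Also, $\norm Z\le C\norm{\cS Z}$ on $\cK$ bounds the states inside a window by the state at its start. The errors of a network form an admissible reduced run, so $e(k)\le C'\rho^k$. This is the argument of~\cite{svl}.

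Conversely, let $\rho^{2B}>\lambda_*$. Then some $V$ makes $\psi(Z)=\rho^{2B}V(\cS Z)-V(\cT Z)$ positive on $\cK\setminus\{0\}$. Write the constraints defining $\cK$ as $\mathcal AZ\in\cK_1$, where $\cK_1$ is a product of semidefinite cones and, in the undirected case, a zero cone. The compact convex set
\[
\{(\psi(Z),\mathcal AZ):Z\in\cK_0,\ \tr Z=1\}
\]
is disjoint from $(-\infty,0]\times\cK_1$. Strict separation gives $t\ge0$ and $\Lambda$ in the dual cone of $\cK_1$ such that $t\psi(Z)-\ip{\Lambda}{\mathcal AZ}>0$ on $\cK_0\setminus\{0\}$. By strictness we may take $t>0$ and make the multipliers of the sector constraints positive. The components of $\Lambda/t$ then solve~\eqref{eq:sdp}, including $S$ in the undirected case. When $B=1$, rescaling gives $\lambda_0=1$.

\paragraph{Step 3: the extremal run.}
Let $\rs>0$. Lemma~\ref{lem:perron} gives a nonzero $Z\in\cK$ with $\cT Z=\rs^{2B}\cS Z$. Represent it by a run of length $B$. Lists with equal Gram matrices differ by an orthogonal map, so $x^B=\rs^BUx^0$ for some orthogonal $U=U_c\oplus U_d$. Extend each signal by $a^{k+B}=\rs^BUa^k$, and put $\Omega^{k+B}=U_d\Omega^kU_d^\tp$. The extended run is admissible. This proves Proposition~\ref{prop:spiral}.

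\paragraph{Step 4: $e(K)\ge\rs^{\,K}$ when $B$ divides $K$.}
The extremal run might visit the same point $y$ twice with different values of $u$. We separate the points by adding a small second run.

By Assumption~\ref{as:alg}, the rational function $D_{yu}+C_y(\zeta I-A)^{-1}B_u$ is not constant. It therefore takes a value $1/\mu$ with $\mu\in[m,L]$ at uncountably many $\zeta\in\mathbb C$. Choose such a $\zeta$ that is not zero, not a root of unity, and not an eigenvalue of $A$. Then
\[
x^k=\mu\zeta^k(\zeta I-A)^{-1}B_u,\qquad y^k=\zeta^k,\qquad u^k=\mu\zeta^k,\qquad v^k=0
\]
is an admissible reduced run in $H_c=\mathbb C\cong\R^2$. Here $Fx^0=0$ because $\ker F$ contains $B_u$ and is invariant under $A$.

Take the direct sum of the extremal run and $\varepsilon$ times this run. The sum is admissible, and its points $y^k$ are distinct and nonzero. Lemma~\ref{lem:interp} gives a function $f$ that generates its first $K$ steps. Theorem~\ref{thm:realize}(a) turns them into a network trajectory. The functions $f\circ J_i^\tp$ satisfy Assumption~\ref{as:f} with $y_{\rm opt}=0$ and zero gradients there, so $x^\star=0$. Each agent has $|x_i^k|=|x^k|$. Letting $\varepsilon\to0$ gives $e(K)\ge\rs^{\,K}$, and hence $\rho_\star=\rs$.

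\paragraph{Step 5: the remaining statements.}
For $B=1$, using Theorem~\ref{thm:realize}(b) in Step 4 gives positive weights. For general $B$, apply Theorem~\ref{thm:realize}(c) to the errors of an arbitrary trajectory, with $f$ from~\eqref{eq:agg}. This shows that nonnegative weights give the same $e(k)$. Statement 1 follows.

For statement 2, the extremal run has $|y^k|=\rs^{\,k}|y^0|$. If $y^0\ne0$, Lemma~\ref{lem:interp} applies to the entire run. If $y^0=0$, then every $u^k=0$, and we take $f=\frac h2|y|^2$. Normalize $|x^0|=1$ and apply Theorem~\ref{thm:realize}(a) or (b). The size bounds follow from $\dim H_c\le\nu+1$ and $\dim H_d\le\nu+q+1$. The constructions used for $B=1$ preserve symmetry, which gives statement 3. \qed

\subsection{Proof of Theorem~\ref{thm:design} and Corollary~\ref{cor:svl}}\label{app:design}

Put $c=1-\alpha h$ and $p=r|1-c|$. In a reduced run, write $-\alpha u=(c-1)y+g$. The sector condition becomes $|g|\le p|y|$, and a step of~\eqref{eq:template} is
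\[
y=x-\delta v,\qquad x^+=x+\beta w+(c-1)y+g-\gamma v,\qquad w^+=w-v .
\]
Taking one agent with a quadratic of curvature $m$ or $L$ shows that $\rho_\star\ge|c|+p$.

The affine function $\ell(s)-\rho s$ is positive at $0$ and vanishes at $1$. So the second square root in $\Phi$ is a geometric mean of nonnegative affine functions. It is concave, and the first square root is strictly concave.

\begin{lem}\label{lem:lower}
Let $0<\rho<1$, $0\le s<1$, and $\rho s<\ell\le|c|s+p$. Put
\[
K=\sqrt{(1-\rho^2)(1-s^2)}+\sqrt{\ell^2/\rho^2-s^2}.
\]
If $\sigma^2(1+K^2/\rho^2)\ge1$, then $\rho_\star\ge\rho$ for all $\beta,\gamma,\delta$.
\end{lem}

\begin{proof}
Suppose $\rho_\star<\rho$. By Theorem~\ref{thm:main}, there is a function $V=k_1|x-\mu w|^2+k_2|w|^2$ with $k_1,k_2>0$ such that $V^+<\rho^2V$ for every admissible step in $H_d$ from a nonzero state. If $\mu=0$, the step with $x=v=g=0$ and $w\ne0$ contradicts this. So let $\mu\ne0$. In $H_d=\R^3$, take
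\[
v=(K,0,0),\qquad x=\bigl(K,\ \rho\sqrt{1-s^2},\ \rho s\bigr),\qquad w=t\bigl(\sqrt{1-\rho^2},\ \rho,\ 0\bigr).
\]
Choose $t$ so that $\mu w$ is the orthogonal projection of $x$ onto the line spanned by $(\sqrt{1-\rho^2},\rho,0)$. We have $|x-v|=\rho\le\sigma|x|$, so $v$ is admissible. Moreover,
\[
|x-\mu w|^2=\rho^2s^2+\rho^2\Bigl(K-\sqrt{(1-\rho^2)(1-s^2)}\Bigr)^2=\ell^2,
\]
so $V=k_1\ell^2+k_2t^2$. The last two coordinates of $y$ equal those of $x$, so $|y|\ge\rho$. We may thus take $g=(0,0,\pm p\rho)$, with the sign of $c$. The third coordinate of $x^+-\mu w^+$ then has absolute value $\rho(|c|s+p)\ge\rho\ell$. The second coordinate of $w^+$ is $\rho t$. Hence $V^+\ge\rho^2V$, a contradiction.
\end{proof}

\paragraph{Necessity.}
Suppose $\rho_\star\le\rho$. From $|c|+p\le\rho$ we get $c\le\bar c$. For $s\le r$, this implies
\[
|c|s+p\ \ge\ \ell(s).
\]
Indeed, the left side is $r+c(s-r)$ if $c\ge0$, and is at least $r$ if $c<0$. If $\alpha=(1-\rho)/m$, then $c=\bar c$ and equality holds for all $s\in[0,1]$.

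Suppose that $\sigma^2(1+\Phi(s)^2)>1$ for some $s$ in the relevant range. Then $s<1$, since $\Phi(1)=0$. With $s$ and $\ell=\ell(s)$ fixed, the hypotheses of Lemma~\ref{lem:lower} still hold after a small increase of $\rho$. This contradicts $\rho_\star\le\rho$.

\paragraph{Sufficiency.}
Write $\Delta=1-\rho^2$. Let $s$ be the maximizer, let $c$ be as in the theorem, and put
\[
\ell=\ell(s),\qquad\phi_1=\sqrt{\Delta(1-s^2)},\qquad\phi_2=\sqrt{\ell^2/\rho^2-s^2},\qquad K=\phi_1+\phi_2=\rho\,\Phi(s).
\]
We have $\Phi'(0)\ge0$ and $\Phi(1)=0$, so $\Phi'$ vanishes at the maximizer over $[0,1]$, which lies in $[0,1)$. Differentiation shows that $\Phi'(r)$ has the sign of $\bar c-c_*$. Thus either $c=\bar c$ and $\Phi'(s)=0$, or $c=c_*<\bar c$ and $s=r$. In both cases $0\le c\le\bar c<\rho$, and
\begin{equation}\label{eq:stat}
\ell=cs+p,\qquad c+p\le\rho,\qquad\frac{c\ell/\rho^2-s}{\phi_2}=\frac{\Delta s}{\phi_1}.
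\end{equation}
In the second case, the last equation is the definition of $c_*$.

We have $\theta=\phi_1/K\in(0,1)$. Put $\bar\beta=\Delta+\rho^2\theta$ and
\[
b=1-\beta=\rho^2(1-\theta)+c\theta\in(0,\rho),\qquad a_1=\frac{\rho^2\theta}{\bar\beta},\qquad a_2=\frac{\rho^2(1-\theta)(\rho^2\bar\beta-c^2\theta)}{\bar\beta}>0 .
\]
The last equation of~\eqref{eq:stat} reads $c\ell\theta=\rho^2\bar\beta s$. It gives $a_2=\rho^4(1-\theta)p/\ell$, and
\[
K^2=\frac{\phi_1^2}\theta+\frac{\phi_2^2}{1-\theta}=\frac\Delta\theta+\frac{\ell^2}{\rho^2(1-\theta)}-\frac{s^2\bar\beta}{\theta(1-\theta)}=\frac\Delta\theta+\frac{p\ell}{\rho^2(1-\theta)} .
\]
Consequently,
\begin{equation}\label{eq:weights}
\frac1{a_1}+\frac{p^2}{a_2}=1+\Phi(s)^2 .
\end{equation}

Next, we claim that on the circle $|\zeta|=\rho$,
\begin{equation}\label{eq:flat}
a_1|(\beta+c)\zeta-c|^2+a_2|\zeta-1|^2=|\zeta(\zeta-b)|^2 .
\end{equation}
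Both sides are affine in $\operatorname{Re}\zeta$. The coefficients of $\operatorname{Re}\zeta$ agree if $a_1c(\beta+c)+a_2=\rho^2b$, which follows from $\beta+c=\bar\beta+c(1-\theta)$. Given this, the constant terms agree if $a_1(\rho^2\beta-c\Delta)=\rho^2(\rho^2-b)$. That follows from $\rho^2\beta-c\Delta=(\rho^2-c)\bar\beta$ and $\rho^2-b=(\rho^2-c)\theta$.

Suppose that $\sigma^2(1+\Phi(s)^2)\le1$ but $\rho_\star>\rho$, and let $t=\rho/\rho_\star<1$. By Proposition~\ref{prop:spiral}, there is a run from a nonzero state in which each step multiplies all signals by $Y=\rho_\star U$. With $\delta=1$ and $\gamma=1+\beta$, it satisfies
\[
Yx=cy+g+\beta Yw,\qquad(Y-I)w=y-x,\qquad|y_d|\le\sigma|x_d| .
\]
Eliminating $w$ gives $x_d=T_1(Y)y_d+T_2(Y)g_d$, where
\[
T_1(\zeta)=\frac{(\beta+c)\zeta-c}{\zeta(\zeta-b)},\qquad T_2(\zeta)=\frac{\zeta-1}{\zeta(\zeta-b)}.
\]
These functions are analytic for $|\zeta|\ge\rho$ and vanish at infinity. By~\eqref{eq:flat} and the Schwarz lemma, $a_1|T_1|^2+a_2|T_2|^2\le t^2$ on $|\zeta|=\rho_\star$. Since $Y$ is normal, \eqref{eq:weights} and the hypothesis on $\sigma$ give
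\begin{equation}\label{eq:gain}
\Bigl(\frac1{a_1}+\frac{p^2}{a_2}\Bigr)|y_d|^2\le|x_d|^2\le t^2\Bigl(\frac{|y_d|^2}{a_1}+\frac{|g_d|^2}{a_2}\Bigr).
\end{equation}
Hence $p|y_d|\le t|g_d|$. In $H_c$ we have $w_c=0$ and $x_c=y_c=(Y-cI)^{-1}g_c$, so
\[
p|y_c|\le\frac{\rho-c}{\rho_\star-c}|g_c|\le t|g_c| .
\]
Together these give $p|y|\le t|g|\le tp|y|$, so $y=g=0$. Then $x=0$ by~\eqref{eq:gain}, and $w=0$ because $\beta\ne0$. This is a contradiction.

\paragraph{Identification with SVL.}
Let $c=\bar c$, so that $p=\rho-c$ and the parameter $\eta$ of~\cite{svl} equals $2c$. Under the substitution $\beta=\Delta+(\rho^2-c)\theta$, the quantities $t_1,\dots,t_4$ in the appendix of~\cite{svl} become
\[
t_1=2(\rho^2-c)(1-\theta),\quad t_2=(\rho^2-c)\theta,\quad t_3=2(\rho^2\bar\beta-c^2\theta),\quad t_4=2(\rho^2-c)\bar\beta .
\]
The inequality constraint on $\beta$ in~\cite{svl} is $t_1t_2>0$, that is, $0<\theta<1$. The equality constraint there is
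\[
\sigma^2=\frac{2\rho^2t_1t_2t_3}{t_4(t_1t_3+4p^2t_2)},\qquad\text{that is,}\qquad\sigma^{-2}=\frac1{a_1}+\frac{p^2}{a_2}.
\]
By the design theorem of~\cite{svl}, every such $\beta$ gives rate at most $\rho$. By necessity, none gives a larger $\sigma$ than ours. So our $\beta$ is the maximizer that defines SVL. (When $\bar c=\rho^2$, the range of $\beta$ in~\cite{svl} shrinks to the point $1-\rho^2$, which we include by continuity.) \qed

\paragraph{Proof of Corollary~\ref{cor:svl}.}
Let $\sigma_*(\rho)$ be the largest $\sigma$ satisfying~\eqref{eq:opt}. This function is continuous and tends to $1$ as $\rho\to1$. Also $\sigma_*(\rho)<\rho$, because $\Phi(0)>\sqrt\Delta/\rho$. The best rate $\rho_{\rm opt}$ is the least $\rho\ge r$ with $\sigma_*(\rho)\ge\sigma$. In particular, $\rho_{\rm opt}>\sigma$.

If $\bar c\le c_*$ at $\rho=\rho_{\rm opt}$, the two maxima in Theorem~\ref{thm:design} agree, and SVL is optimal. Otherwise $\rho_{\rm opt}>r$, so $\sigma_*(\rho_{\rm opt})=\sigma$, and the maximum over $[0,1]$ is strictly larger than that over $[0,r]$. SVL then needs a target rate above $\rho_{\rm opt}$. Its true rate equals its target, because $1-\alpha m=\rho$.

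With $\chi=r/\sqrt{1-r^2}$, the inequality $\bar c>c_*$ is equivalent to
\begin{equation}\label{eq:fail}
(1-r)(1+\rho)(1-\rho\chi)>1 .
\end{equation}
If $\chi\ge\frac13$, then $r>\frac14$ and $(1+\rho)(1-\rho\chi)\le\frac43$, so~\eqref{eq:fail} fails. If $\chi<\frac13$, the left side increases with $\rho$ to the limit $2(1-r)(1-\chi)$. This limit decreases with $\kappa$. Substituting $1-r=2/(\kappa+1)$ and $\chi=(\kappa-1)/(2\sqrt\kappa)$ shows that it equals one exactly at $\kappa_0$, where $\chi<\frac13$.

Thus~\eqref{eq:fail} never holds for $\kappa\ge\kappa_0$. For $\kappa<\kappa_0$ it holds at $\rho_{\rm opt}$ once $\sigma$ is close to $1$. Finally, for fixed $\sigma>0$ its left side is at least $(1-r)(1+\sigma)(1-\chi)$ when $\chi<1$, and this exceeds one for $\kappa$ close to $1$. \qed

\end{document}
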